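# Convergence of the Chambolle–Pock Algorithm in the Absence of Weak Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chambolle–Pock algorithm and Douglas–Rachford splitting are often applied to problems with $\ell_q$ or $\mathrm{TV}^q$ penalties, $0<q<1$. These penalties are neither Lipschitz nor weakly convex, and their proximal mappings are discontinuous for every stepsize. Existing descent analyses cover them only if the other term is smooth and the linear mapping is surjective. We remove both requirements. Each of the two terms may be a sum of a polyhedral function, a smooth function and $q$-th powers of norms of affine maps, and the linear mapping is arbitrary. The objective is assumed level-bounded, and no constraint qualification is imposed. The product of the stepsizes and the relaxation parameter may be anywhere in their classical ranges. For every sufficiently small constant primal stepsize, the unmodified iterates are bounded, identify a sparsity pattern in finitely many steps, and accumulate only at KKT pairs. For semialgebraic smooth parts, the whole primal-dual sequence converges. An explicit periodic orbit shows that the result is false at $q=0$.

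## 1 Introduction

We study the composite problem

$$
\operatorname*{minimize}_{x\in\mathbb R^n}\quad \varphi(x):=g(x)+h(Lx), \tag{P}
$$

where $L\in\mathbb R^{m\times n}$ and both $g$ and $h$ may be nonconvex, nonsmooth and extended-real-valued. A *KKT pair* is a point $(x^\star,y^\star)$ with $-L^\top y^\star\in\hat\partial g(x^\star)$ and $y^\star\in\hat\partial h(Lx^\star)$, where $\hat\partial$ is the regular subdifferential.

For stepsizes $\gamma,\tau>0$ and a relaxation parameter $\lambda$, the Chambolle–Pock algorithm [8] reads

$$
\begin{cases}
\bar x^k\in\operatorname{prox}_{\gamma g}(x^k-\gamma L^\top y^k)\\
p^k\in\operatorname{prox}_{h/\tau}\big(y^k/\tau+L(2\bar x^k-x^k)\big)\\
\bar y^k=y^k+\tau\big(L(2\bar x^k-x^k)-p^k\big)\\
(x^{k+1},y^{k+1})=(x^k,y^k)+\lambda(\bar x^k-x^k,\ \bar y^k-y^k).
\end{cases}\tag{CPA}
$$

This form avoids the conjugate of $h$. It was proposed for nonconvex problems in [21].

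There are two main convergence theories for (CPA) with constant parameters beyond convexity. The first relies on generalized monotonicity. Möllenhoff et al. [17] treat a weakly convex $h$ whose nonconvexity is offset by strong convexity of $g$. Evens, Latafat and Patrinos [11] assume an oblique weak Minty inequality for the primal-dual operator. This puts no rank condition on $L$, but it is a global inequality that has to be verified for the problem at hand.

The second theory relies on descent of an augmented Lagrangian [6, 14, 23] or of the Douglas–Rachford envelope [15, 22]. It allows one very general term, provided that the other is smooth. If the general term is $h$, then $L$ must be surjective. The authors of [11] draw attention to this rank restriction, and they ask what more can be proved when the operators are subdifferentials.

Other results change the method or are local. Zhang and Luo [25] add a smoothing sequence and handle smooth objectives with polyhedral constraints. Xie, Yang and Li [24] prove local convergence of ADMM with a convex polyhedral term. Atenas and Solodov [1] use vanishing stepsizes and require locally Lipschitz, Clarke regular functions.

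None of this gives convergence on general instances of two standard sparse models [9, 12],

$$
\operatorname*{minimize}\ \|x\|_q^q\ \text{ subject to }\ Lx=b,
\qquad\quad
\operatorname*{minimize}\ \tfrac12\|Gx-b\|^2+\sum_i\|L_ix\|^q, \tag{1.1}
$$

where $0<q<1$. In the first, both terms are nonsmooth. In the second, $L$ is typically the discrete gradient of an image, which is far from surjective. The following class contains the terms of both models.

**Definition 1.1 (cusp functions).** Let $q\in(0,1)$. A function $f$ belongs to $\mathcal F_q$ if

$$
f=f^0+f^1+\sum_{i\in\mathcal I}\|\ell_i(\cdot)\|^q ,
$$

where $f^0$ is proper, convex and polyhedral, $f^1$ has a Lipschitz gradient, $\mathcal I$ is finite, and each $\ell_i$ is an affine map into a Euclidean space. The terms $\|\ell_i(\cdot)\|^q$ are the *cusps* of $f$.

Here is a short form of the main result. The full statement is Theorem 5.1.

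**Theorem 1.2 (convergence of CPA, simplified).** *Let $g,h\in\mathcal F_q$ have semialgebraic smooth parts, let $L$ be any matrix, and let $\varphi$ be proper and level-bounded. Fix $\lambda\in(0,2)$, $R>0$, and $\kappa>0$ with $\kappa\|L\|\le1$. For every sufficiently small $\gamma$ and $\tau=\kappa^2/\gamma$, every sequence generated by (CPA) with $\|(x^0,y^0)\|\le R$ converges to a KKT pair.*

The difficulty is that a proximal step can jump away from the zero set of a cusp. When $L$ is rank-deficient, the multiplier that triggers such a jump is not controlled by the primal iterates. We show that the jumps stop, using three observations.

1. Cusps that are nearly zero satisfy a Minty-type inequality with a large margin, so each jump consumes a fixed amount of a Fejér-type energy.
2. Between jumps, the other terms of the objective restore only a small part of this energy, however long one waits.
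3. The set of cusps treated as nearly zero only ever needs to be enlarged.

### 1.1 Contributions

The main contribution is Theorem 5.1, together with its counterpart for Douglas–Rachford splitting, Theorem 4.4. To our knowledge these are the first global convergence results for the unmodified methods, with constant parameters, that cover the models (1.1) for arbitrary $L$. Example 5.3 shows that $q=0$ cannot be included. Example 5.4 shows that the stepsize bound must depend on the geometry of the constraints.

Several ingredients come from earlier work. The reduction of (CPA) to Douglas–Rachford splitting is that of O'Connor and Vandenberghe [19]. The use of monotonicity at a single reference point follows [11]. The auxiliary Proposition 2.4 adapts the potential function and the dual error bound of [25]. Lemma 3.1(ii) is a version of the lower bounds on nonzero entries in [7, 10, 18]. Lemma A.2 is a relative of the perceptron cycling theorem [4] and of Meshulam's theorem [16]. The new part is the control of the jumps in Section 4.

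### 1.2 Organization

Section 2 collects facts on Douglas–Rachford splitting. Section 3 studies proximal points of cusp functions. Section 4 proves convergence of Douglas–Rachford splitting, and Section 5 transfers the result to (CPA) and gives examples. Section 6 concludes. Two auxiliary lemmas and two proofs are placed in the appendices.

### 1.3 Notation

For a closed convex set $E$, we write $\Pi_E$, $N_E$ and $\iota_E$ for its projection, normal cone and indicator function. The set $\operatorname{prox}_{\gamma f}(s)$ consists of the *global* minimizers of $\gamma f+\frac12\|\cdot-s\|^2$, and the algorithms may select any of them. For $f\in\mathcal F_q$ it is nonempty when $\gamma$ is small.

The domain of $f\in\mathcal F_q$ is a polyhedron, and $f$ is $q$-Hölder continuous on its bounded subsets. In particular, $\operatorname{prox}_{\gamma f}$ has a closed graph. The linear part of $\ell_i$ is denoted by $B_i$.

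*Definable* means definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. This includes all semialgebraic functions and $t\mapsto t^q$. Throughout, $\gamma\le 1$ and

$$
\theta:=\gamma^{1/(2-q)},\qquad\text{so that}\qquad \gamma\theta^q=\theta^2\quad\text{and}\quad\gamma/\theta\to0\ \text{ as }\gamma\to0 .
$$

## 2 Preliminaries on Douglas–Rachford splitting

For minimizing $f_1+f_2$ with $\lambda\in(0,2)$, Douglas–Rachford splitting is

$$
u^k\in\operatorname{prox}_{\gamma f_1}(s^k),\qquad v^k\in\operatorname{prox}_{\gamma f_2}(2u^k-s^k),\qquad s^{k+1}=s^k-\lambda d^k,\tag{DRS}
$$

where $d^k:=u^k-v^k$. Put $a^k:=s^k-u^k$ and $b^k:=2u^k-s^k-v^k$. Then $s=u+a$ and $d=u-v=a+b$. For the differences between any two tuples satisfying these relations, expanding the right-hand side gives

$$
\langle\Delta d,\Delta s\rangle=\|\Delta d\|^2+\langle\Delta a,\Delta u\rangle+\langle\Delta b,\Delta v\rangle. \tag{2.1}
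$$

Taking the second tuple to be $u=v=x$, $a=-b=\nu$, we get for all $x$ and $\nu$

$$
\|s^{k+1}-x-\nu\|^2=\|s^k-x-\nu\|^2-\lambda(2-\lambda)\|d^k\|^2-2\lambda\big(\langle a^k-\nu,u^k-x\rangle+\langle b^k+\nu,v^k-x\rangle\big). \tag{2.2}
$$

The lifting of [19] does not need convexity. The proof is in Appendix B.

**Lemma 2.1 (CPA as DRS).** *Let $\gamma\tau=\kappa^2$ with $\kappa\|L\|\le1$, and set*

$$
M:=\begin{bmatrix}\kappa L&(\mathrm I-\kappa^2LL^\top)^{1/2}\end{bmatrix},\qquad f_1(x,x'):=g(x)+\iota_{\{0\}}(x'),\qquad f_2:=h(M\,\cdot/\kappa).
$$

*For any sequence generated by (CPA), the points $s^k:=(x^k,0)-\frac\gamma\kappa M^\top y^k$ are generated by (DRS), with*

$$
u^k=(\bar x^k,0),\qquad Mv^k=\kappa p^k,\qquad b^k=\tfrac\gamma\kappa M^\top\bar y^k .
$$

**Fact 2.2 (Hoffman [13]).** *Given finitely many systems of linear equations and inequalities, there are $\eta,C>0$ with the following property. If a point violates one of the systems by at most $t\le\eta$, then that system has a solution within distance $Ct$ of the point.*

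Consistency is part of the conclusion, because the violation of an inconsistent system has a positive minimum.

**Lemma 2.3 (polyhedral feasibility).** *Let $E_1,E_2$ be polyhedra with $X:=E_1\cap E_2\neq\emptyset$, and let $\Lambda:=N_{E_1-E_2}(0)$. Let $T$ be the map $s^k\mapsto s^{k+1}$ of (DRS) for $f_j=\iota_{E_j}$.*

1. *The cone $\Lambda$ is orthogonal to $X-X$. For $x\in X$ and $\nu\in\Lambda$ we have $\Pi_{E_1}(x+\nu)=\Pi_{E_2}(x-\nu)=\Pi_X(x+\nu)=x$.*
2. *The map $T$ is nonexpansive and its fixed points are $X+\Lambda$. For each $R>0$ there is $\sigma\in(0,1)$ such that $\operatorname{dist}(Ts,X+\Lambda)\le(1-\sigma)\operatorname{dist}(s,X+\Lambda)$ whenever $\operatorname{dist}(s,X+\Lambda)\le R$.*

*Proof.* We have $\pm(X-X)\subseteq E_1-E_2$, and $\Lambda=N_{E_1}(x)\cap-N_{E_2}(x)$ for every $x\in X$. This gives the first item and the description of the fixed points (see also [3]). Nonexpansiveness follows from (2.1).

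Since $\mathrm{id}-T$ is piecewise affine, Robinson's theorem [20] gives $\operatorname{dist}(s,X+\Lambda)\le C\|s-Ts\|$ when $\|s-Ts\|$ is small. After enlarging $C$, this holds whenever the left-hand side is at most $R$. Now apply (2.2), in which the last bracket is nonnegative. ∎

Between jumps, the iteration will coincide with (DRS) for a problem without cusps. For such problems we use the following merit function, whose construction is given in Appendix B.

**Proposition 2.4 (merit function without cusps).** *Let $f_j=f_j^0+f_j^1$, $j=1,2$, have no cusps, and let $\varphi:=f_1+f_2$ be proper. There are $\varepsilon_0\in(0,1)$ and $C>0$, depending only on $f_1^0$, $f_2^0$ and $\lambda$, with the following property. If each $\nabla f_j^1$ is $\rho$-Lipschitz and $\gamma\rho\le\varepsilon_0$, then $u,v,a,b,d$ are single-valued Lipschitz functions of $s$, and there is a function $V$ such that for all $s,s'$:*

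- *(i) $V(s-\lambda d)\le V(s)-\frac\lambda2\|d\|^2$;*
- *(ii) $V(s)\ge\gamma\varphi(x_s)$ for some $x_s$ with $\|x_s-u\|\le C\|d\|$;*
- *(iii) $V(s)\le2\gamma\varphi(x)-\gamma f_1(u)-\gamma f_2(v)+\langle a,d\rangle+C(\|x-u\|^2+\|d\|^2)$ for all $x$;*
- *(iv) $|V(s')-V(s)|\le C(\|d\|+\|s'-s\|)\|s'-s\|$.*

*Here $u,v,a,d$ are evaluated at $s$. If $f_1$ and $f_2$ are definable, so is $V$.*

## 3 Proximal points of cusp functions

Let $f\in\mathcal F_q$ and $D:=\operatorname{dom}f$, and let $\rho$ be a Lipschitz constant of $\nabla f^1$. For $I\subseteq\mathcal I$, put $D^I:=\{x\in D\mid\ell_i(x)=0\ \text{for all } i\in I\}$.

**Lemma 3.1.** *Let $R>0$. There are $c_0,C>0$, independent of $\gamma$ and $s$, such that the following hold whenever $\gamma\rho\le\frac12$, $u\in\operatorname{prox}_{\gamma f}(s)$ and $a:=s-u$.*

- *(i) If $\|\Pi_Ds\|\le R$, then $\|u-\Pi_Ds\|\le C\theta$.*
- *(ii) For each $i\in\mathcal I$, either $\ell_i(u)=0$ or $\|\ell_i(u)\|\ge c_0\theta$.*
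- *(iii) Let $I\subseteq\mathcal I$, $A>0$ and $\alpha:=A^{q-1}$. Suppose that $\|u\|\le R$, $\gamma\le\alpha\theta$, and $\|\ell_i(u)\|>A\theta$ for all $i\notin I$. Then there is $\tilde a\in N_D(u)+\sum_{i\in I}\operatorname{range}B_i^\top$ with $\|a-\tilde a\|\le C\alpha\theta$ and*

$$
\langle\tilde a,u-x\rangle\ge q\gamma\sum_{i\in I}\|\ell_i(u)\|^q\qquad\text{for all }x\in D^I. \tag{3.1}
$$

*Proof.* (i) Let $\pi:=\Pi_Ds$ and $t:=\|u-\pi\|$. We have $\|u-s\|^2\ge\|\pi-s\|^2+t^2$. The function $f^0$ is Lipschitz on $D$ and the cusps are globally $q$-Hölder. Minimality of $u$ therefore gives

$$
\tfrac12t^2\le\gamma\big(f(\pi)-f(u)\big)\le\gamma\big(Ct+Ct^q+\tfrac\rho2t^2\big).
$$

Hence $t\le C\max\{\gamma,\theta\}=C\theta$.

(ii) Suppose $t_1:=\|\ell_i(u)\|>0$, and let $K>1$ be a constant to be chosen. One of the $|\mathcal I|$ intervals $(K^jt_1,K^{j+1}t_1]$, $0\le j<|\mathcal I|$, contains none of the numbers $\|\ell_l(u)\|$. Let $J$ index the numbers below that interval, and let $t$ be the largest of them. Then $t_1\le t\le K^{|\mathcal I|}t_1$, and $\|\ell_l(u)\|>Kt$ for $l\notin J$. It suffices to show that $t$ is at least a constant multiple of $\theta$. We may therefore assume $t\le\eta$, with $\eta$ as in Fact 2.2.

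The set $D$ is a finite union of polyhedra on each of which $f^0$ is affine. Let $F$ be a face of one of them with $u\in\operatorname{ri}F$. By Fact 2.2 there is $\hat u\in F$ with $\ell_l(\hat u)=0$ for $l\in J$ and $\|\hat u-u\|\le Ct$.

Consider the line $u+\beta(\hat u-u)$ for small $|\beta|$. On it, $f^0$ is affine and the cusps in $J$ are multiplied by $(1-\beta)^q$. The other cusps are twice differentiable at $u$, with Hessians of norm at most $C(Kt)^{q-2}$. The symmetric second difference of $f+\frac1{2\gamma}\|\cdot-s\|^2$ at its minimizer $u$ is nonnegative. Dividing it by $\beta^2$ and letting $\beta\to0$ gives

$$
q(1-q)\,t^q\le CK^{q-2}t^q+C(\rho+1/\gamma)\,t^2 ,
$$

where $C$ does not depend on $K$. Choose $K$ so that $CK^{q-2}\le q(1-q)/2$. Then $t^{2-q}$ is at least a constant multiple of $\gamma$, as required.

(iii) Let $I_0:=\{i\mid\ell_i(u)=0\}\subseteq I$. The point $u$ minimizes $\gamma f+\frac12\|\cdot-s\|^2$ on $D^{I_0}$, and the cusps outside $I_0$ are smooth near $u$. The sum rule for polyhedral functions gives

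$$
a\in\gamma\partial f^0(u)+\sum_{i\in I_0}\operatorname{range}B_i^\top+\gamma\nabla f^1(u)+q\gamma\sum_{i\notin I_0}\|\ell_i(u)\|^{q-2}B_i^\top\ell_i(u).
$$

Every element of $\partial f^0(u)$ is within a fixed distance of $N_D(u)$. Let $\tilde a$ be the sum of the component in $N_D(u)$ and the terms indexed by $I$. The remainder has norm at most $C\gamma+C\gamma(A\theta)^{q-1}\le C\alpha\theta$. Finally, (3.1) holds because $B_i(u-x)=\ell_i(u)$ for $i\in I$ and $x\in D^I$. ∎

## 4 Douglas–Rachford for cusp functions

**Assumption I.** The functions $f_1,f_2$ belong to $\mathcal F_q$, their sum $\varphi$ is proper and level-bounded, and $\lambda\in(0,2)$.

Let $\mathcal I$ be the disjoint union of the index sets $\mathcal I_1,\mathcal I_2$ of the cusps of $f_1,f_2$. Put $t_i^k:=\|\ell_i(u^k)\|$ for $i\in\mathcal I_1$ and $t_i^k:=\|\ell_i(v^k)\|$ for $i\in\mathcal I_2$. Let $D_j:=\operatorname{dom}f_j$ and $D:=D_1\cap D_2$. We monitor the feasible points

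$$
\hat x^k:=\Pi_Ds^k .
$$

For $I\subseteq\mathcal I$, write $D_j^I$ for $D_j^{I\cap\mathcal I_j}$, and let $X_I:=D_1^I\cap D_2^I$. If $X_I\ne\emptyset$, let $\Lambda_I$ and $T_I$ be the cone and the map of Lemma 2.3 for $D_1^I,D_2^I$. Put $\Lambda:=\Lambda_\emptyset$. Then $\Lambda\subseteq\Lambda_I$, and

$$
\langle\nu,d^k\rangle\le0\qquad\text{for all }\nu\in\Lambda. \tag{4.1}
$$

### 4.1 The iteration near a sparsity pattern

Fix a ball $\mathcal B$, a set $I$ with $X_I\neq\emptyset$, and numbers $r,A\ge1$. Put $\alpha:=A^{q-1}$. In this subsection, constants depend only on $f_1,f_2,\lambda,\mathcal B$ unless stated otherwise, and $C$ may change from line to line. In particular, **they do not depend on $\gamma$, $r$ or $A$**. The phrase "$\gamma$ small" allows a bound that depends on $r$ and $A$.

Define

$$
e_k:=\operatorname{dist}(s^k,X_I+\Lambda),\qquad\delta_k:=\operatorname{dist}(s^k,X_I+\Lambda_I)\le e_k,\qquad m_k:=\max_{i\in I}t_i^k ,
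$$

with $m_k=0$ if $I=\emptyset$. Step $k$ is *separated* if $t_i^k>A\theta$ for all $i\notin I$. It is a *release* if $m_k>0$.

Let $S:=\operatorname{span}\Lambda_I$, fix $x_I\in X_I$, and put $w^k:=\Pi_{X_I}s^k$ and $\nu^k:=\Pi_S(s^k-x_I)$. The subspace $S$ is orthogonal to $X_I-X_I$. So for both $\Gamma=\Lambda$ and $\Gamma=\Lambda_I$, the point of $X_I+\Gamma$ nearest to $s^k$ is $w^k+\Pi_\Gamma\nu^k$, and

$$
\operatorname{dist}^2(s^k,X_I+\Gamma)=\|s^k-w^k-\nu^k\|^2+\operatorname{dist}^2(\nu^k,\Gamma). \tag{4.2}
$$

**Lemma 4.1 (one step).** *Let $\gamma$ be small, $\hat x^k\in\mathcal B$ and $e_k\le r\theta$. Then $u^k,v^k,w^k$ lie within $Cr\theta$ of $\hat x^k$, and $\|d^k\|$, $m_k$ and $\operatorname{dist}(a^k,\Lambda)$ are at most $Cr\theta$. If step $k$ is also separated, then for a constant $\sigma\in(0,1)$,*

$$
\|u^k-w^k\|+\|v^k-w^k\|\le C(\delta_k+m_k+\alpha\theta), \tag{4.3}
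$$

$$
\delta_{k+1}\le(1-\sigma)\delta_k+C(m_k+\alpha\theta), \tag{4.4}
$$

$$
e_{k+1}^2\le e_k^2-2\lambda q\gamma\,m_k^q+C\alpha\theta(\delta_k+m_k+\alpha\theta). \tag{4.5}
$$

*Proof.* Drop the index $k$, and let $w+\nu$ be the point of $X_I+\Lambda$ nearest to $s$. By Lemma 2.3 for $D_1,D_2$, both $\hat x$ and $\Pi_{D_1}s$ are within $r\theta$ of $w$. Lemma 3.1(i) gives $\|u-w\|\le Cr\theta$. Hence $\|a-\nu\|\le Cr\theta$, and $2u-s$ is within $Cr\theta$ of $w-\nu$. The same argument for $f_2$ gives $\|v-w\|\le Cr\theta$. Since $\ell_i(w)=0$ for $i\in I$, the first assertion follows.

Now let the step be separated. Let $\tilde a$ and $\tilde b$ be given by Lemma 3.1(iii) for $f_1$ and $f_2$. Let $F$ be the face of $D_1$ with $u\in\operatorname{ri}F$. Since $m\le Cr\theta$ is small, Fact 2.2 gives $\hat u\in F\cap D_1^I$ with $\|\hat u-u\|\le Cm$. We have $N_{D_1}(u)\subseteq N_{D_1}(\hat u)$, so $\tilde a\in N_{D_1^I}(\hat u)$. This means that $\Pi_{D_1^I}(\hat u+\tilde a)=\hat u$. Because $s=u+a$, and by the same argument for $f_2$, we obtain

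$$
\|u-\Pi_{D_1^I}s\|+\|v-\Pi_{D_2^I}(2u-s)\|\le C(m+\alpha\theta).
$$

Thus $\|s^{k+1}-T_Is\|\le C(m+\alpha\theta)$, and Lemma 2.3 with $R=1$ gives (4.4).

The point of $X_I+\Lambda_I$ nearest to $s$ has the form $w+\nu'$, and $\Pi_{D_1^I}(w+\nu')=\Pi_{D_2^I}(w-\nu')=w$. Together with the last display, this gives (4.3).

Finally, by (4.1) and (3.1),

$$
\langle a-\nu,u-w\rangle+\langle b+\nu,v-w\rangle\ge q\gamma\,m^q-C\alpha\theta\big(\|u-w\|+\|v-w\|\big).
$$

Inserting this and (4.3) into (2.2) gives (4.5). ∎

Inequality (4.5) allows $e_k^2$ to grow by about $\alpha^2\theta^2$ in every step, and the time between releases has no a priori bound. The main point of the next lemma is that this growth does not accumulate.

**Lemma 4.2 (few releases).** *Let $r\ge1$, let $A$ be sufficiently large in terms of $r$, and let $\gamma$ be small. Let $k_0\le k_1\le\infty$ and $e_{k_0}\le r\theta$. Suppose that every step $k\in[k_0,k_1)$ is separated and has $\hat x^k\in\mathcal B$. Then $e_k\le2r\theta$ for all finite $k\in[k_0,k_1]$, and at most $Cr^2$ of these steps are releases. If $k_1=\infty$, the sequence $(s^k)$ is bounded.*

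*Proof.* We prove $e_k\le2r\theta$ by induction, so Lemma 4.1, with $2r$ in place of $r$, applies to all earlier steps. Let $C_0\ge1$ be a constant valid in (4.4) and (4.5). Put $C_1:=(C_0+1)/\sigma$ and $C_2:=C_0(1+C_1)\ge2C_0/\sigma$, and define

$$
W_k:=e_k^2+C_1\alpha\theta\,\delta_k .
$$

Combining (4.4) and (4.5) gives

$$
W_{k+1}\le W_k-2\lambda q\gamma\,m_k^q-\alpha\theta\,\delta_k+C_2\alpha\theta(m_k+\alpha\theta). \tag{4.6}
$$

Call a step *calm* if $m_k=0$ and $\delta_k\le C_2\alpha\theta$. There are three kinds of steps.

*Releases.* Lemmas 3.1(ii) and 4.1 give $c_0\theta\le m_k\le Cr\theta$. Hence $\gamma m_k^q\ge(Cr)^{q-1}\theta m_k$. If $\alpha$ is small in terms of $r$, the last term of (4.6) is at most $\lambda q\gamma m_k^q$. Therefore

$$
W_{k+1}\le W_k-c_1\theta^2,\qquad c_1:=\lambda qc_0^q .
$$

*Steps that are neither releases nor calm.* Here (4.6) gives $W_{k+1}\le W_k$, and (4.4) gives $\delta_{k+1}\le(1-\sigma/2)\delta_k$.

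*Calm steps.* Here (4.4) gives $\delta_{k+1}\le C_2\alpha\theta$. So a calm step is followed by a calm step or by a release. We claim that if the steps $k',\dots,k''-1$ are all calm, then

$$
W_{k''}\le W_{k'}+C_3\alpha^2\theta^2, \tag{4.7}
$$

where $C_3$ does not depend on $k''-k'$.

To prove this, consider one calm step $k$. Then $u^k\in D_1^I$ and $v^k\in D_2^I$. Let $F_1,F_2$ be the faces of these polyhedra that contain $u^k,v^k$ in their relative interiors. Let $U_1,U_2$ be the subspaces parallel to these faces, and put

$$
U:=S\cap U_1^\perp\cap U_2^\perp .
$$

By (4.3), $\|d^k\|\le C\alpha\theta$. Fact 2.2 then shows that $F_1\cap F_2\ne\emptyset$, and so $d^k\in U_1+U_2$. It follows that $\nu^{k+1}-\nu^k=-\lambda\Pi_Sd^k$ is orthogonal to $U$.

Lemma 3.1(iii) gives $\tilde a\in N_{D_1^I}(u^k)\subseteq U_1^\perp$ and $\tilde b\in N_{D_2^I}(v^k)\subseteq U_2^\perp$. Hence $a^k=d^k-b^k$ is within $C\alpha\theta$ of each of $U_1^\perp$ and $U_2^\perp$. By (4.2) and (4.3), it is also within $C\alpha\theta$ of $\nu^k\in S$. Therefore $\nu^k$ and $\nu^{k+1}$ are within $C\alpha\theta$ of $U$.

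Only finitely many subspaces $U$ can occur, so Lemma A.2 yields

$$
\|\nu^{k''}\|^2\le\|\nu^{k'}\|^2+C\alpha^2\theta^2. \tag{4.8}
$$

For $\nu\in\Lambda\subseteq S$, (4.1) shows that $\langle\nu,\nu^k\rangle$ is nondecreasing in $k$. So (4.8) remains true with $\nu^{k''}-\nu$ and $\nu^{k'}-\nu$ in place of $\nu^{k''}$ and $\nu^{k'}$. Taking $\nu=\Pi_\Lambda\nu^{k'}$ gives

$$
\operatorname{dist}^2(\nu^{k''},\Lambda)\le\operatorname{dist}^2(\nu^{k'},\Lambda)+C\alpha^2\theta^2 .
$$

Together with (4.2) and $\delta_{k''}\le C_2\alpha\theta$, this proves (4.7).

*Counting.* Take $\alpha$ so small that also $C_1\alpha\le1$ and $C_3\alpha^2\le\min\{1,c_1/2\}$. Then $W_{k_0}\le2r^2\theta^2$. Suppose that $j$ of the steps $k_0,\dots,k-1$ are releases. The calm steps among them form at most $j+1$ intervals, so

$$
e_k^2\le W_k\le2r^2\theta^2-jc_1\theta^2+(j+1)C_3\alpha^2\theta^2\le\big(3r^2-jc_1/2\big)\theta^2 .
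$$

This closes the induction and gives $j\le6r^2/c_1$.

Let $k_1=\infty$. After the last release, $\delta_k$ decreases geometrically until the steps become calm, and they stay calm. By (4.8), $(\nu^k)$ is bounded. Since $(w^k)$ and $(\delta_k)$ are bounded, (4.2) shows that $(s^k)$ is bounded. ∎

We next treat the steps between releases. Let $\psi(t):=t^q$ for $t\ge A\theta$, and $\psi(t):=(A\theta)^q+\frac q2(A\theta)^{q-2}\big(t^2-(A\theta)^2\big)$ for $0\le t<A\theta$. Define

$$
\tilde f_j:=\big(f_j^0+\iota_{D_j^I}\big)+\Big(f_j^1+\sum_{i\in\mathcal I_j\setminus I}\psi(\|\ell_i(\cdot)\|)\Big),\qquad\tilde\varphi:=\tilde f_1+\tilde f_2 .
$$

By concavity, $t^q\le\psi(t)\le t^q+(A\theta)^q$. Hence $\varphi\le\tilde\varphi\le\varphi+C(A\theta)^q$ on $X_I=\operatorname{dom}\tilde\varphi$.

**Lemma 4.3 (descent between releases).** *Let $A$ exceed a suitable constant, and let $\gamma$ be small. Then Proposition 2.4 applies to $(\tilde f_1,\tilde f_2)$, and every separated step that is not a release is a step of (DRS) for this pair. If $k',\dots,k''$ are such steps, all with $\hat x^k\in\mathcal B$ and $e_k\le r\theta$, then*

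$$
\varphi(\hat x^{k''})\le\varphi(\hat x^{k'})+C'\theta^q ,
$$

*where $C'$ may depend on $r$ and $A$, but not on $\gamma$ or $k''-k'$.*

*Proof.* The gradient of $z\mapsto\psi(\|z\|)$ is $q\max\{\|z\|,A\theta\}^{q-2}z$, which is $q(A\theta)^{q-2}$-Lipschitz. So the smooth parts of $\tilde f_j$ have $\tilde\rho$-Lipschitz gradients with $\gamma\tilde\rho\le C(\gamma+A^{q-2})$. The polyhedral parts range over a finite set as $I$ varies. Hence Proposition 2.4 applies, with uniform constants, for large $A$ and small $\gamma$.

In a separated step that is not a release, $u^k\in D_1^I$, and $\tilde f_1=f_1$ on $D_1^I$ near $u^k$. Thus $u^k$ is a local minimizer of the strongly convex function $\gamma\tilde f_1+\frac12\|\cdot-s^k\|^2$, and so it is the unique minimizer. The same holds for $v^k$.

Let $V$ be the merit function of $(\tilde f_1,\tilde f_2)$. Apply Proposition 2.4(iii) at $s^{k'}$ with $x=w^{k'}$. By (4.1), $\langle a,d\rangle\le\operatorname{dist}(a,\Lambda)\|d\|$. Lemma 4.1, Hölder continuity and the identity $\gamma\theta^q=\theta^2$ then give

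$$
V(s^{k'})\le\gamma\varphi(\hat x^{k'})+C'\theta^2 .
$$

In the same way, Proposition 2.4(ii) gives $V(s^{k''})\ge\gamma\varphi(\hat x^{k''})-C'\theta^2$. Since $V(s^{k''})\le V(s^{k'})$, the claim follows on dividing by $\gamma$. ∎

### 4.2 Convergence

**Theorem 4.4 (convergence of DRS).** *Suppose that Assumption I holds, and let $R>0$. There are $\bar\gamma,C>0$ such that for every $\gamma\in(0,\bar\gamma)$, every sequence generated by (DRS) with $\|s^0\|\le R$ has the following properties.*

- *(i) The sequences $(s^k)$, $(u^k)$, $(v^k)$ are bounded, and $\sum_k\|d^k\|^2<\infty$. Every limit point $x^\star$ of $(u^k)$ satisfies $0\in\hat\partial f_1(x^\star)+\hat\partial f_2(x^\star)$.*
- *(ii) The set $\{i\mid t_i^k=0\}$ is eventually constant.*
- *(iii) If $f_1^1$ and $f_2^1$ are definable, then $\sum_k\|d^k\|<\infty$, and $(s^k)$, $(u^k)$, $(v^k)$ converge.*
- *(iv) If $\operatorname{dist}(s^0,D)\le\theta$, then $\varphi(x^\star)\le\varphi(\Pi_Ds^0)+C\theta^q$ for every limit point $x^\star$ of $(u^k)$.*

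*Proof.* **Step 1: approximate feasibility.** Fix $x_0\in D$ and put $R':=R+\|x_0\|+1$. As long as $\|s^k-x_0\|\le R'$, two applications of Lemma 3.1(i) give $\|s^{k+1}-T_\emptyset s^k\|\le C\theta$. By Lemma 2.3,

$$
\|s^{k+1}-x_0\|\le\|s^k-x_0\|+C\theta,\qquad\operatorname{dist}(s^{k+1},D+\Lambda)\le(1-\sigma)\operatorname{dist}(s^k,D+\Lambda)+C\theta .
$$

Let $k_0:=\lceil\sigma^{-1}\log(1/\theta)\rceil$. Since $k_0\theta\to0$ as $\gamma\to0$, these bounds hold up to $k_0$ when $\gamma$ is small. Hence

$$
\|s^{k_0}-x_0\|\le R',\qquad\operatorname{dist}(s^{k_0},D+\Lambda)\le r_0\theta ,
$$

with $r_0\ge1$ independent of $\gamma$. In the situation of (iv), take $k_0:=0$ instead.

Let $\bar\varphi$ be the maximum of $\varphi$ on $\{x\in D\mid\|x-x_0\|\le R'\}$. Then $\varphi(\hat x^{k_0})\le\bar\varphi$. Let $\mathcal B$ be a ball containing $\{\varphi\le\bar\varphi+1\}$. Let $k^\sharp$ be the first index $k\ge k_0$ with $\hat x^k\notin\mathcal B$, or $\infty$ if there is none.

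**Step 2: at most $|\mathcal I|+1$ phases.** Define numbers $A_j$ and $r_{j+1}$ recursively for $j=0,\dots,|\mathcal I|$. Given $r_j$, choose $A_j$ so large that Lemmas 4.2 and 4.3 apply. Then put $r_{j+1}:=C_4(r_j+A_j)$, with the constant $C_4$ determined below. These finitely many numbers do not depend on $\gamma$, so one bound $\bar\gamma$ serves for all of them.

Phase $j$ starts at an index $k_j$, with a set $I_j$ of $j$ elements such that

$$
\operatorname{dist}(s^{k_j},X_{I_j}+\Lambda)\le r_j\theta .
$$

It continues while $k<k^\sharp$ and the steps are separated with respect to $(I_j,A_j)$. By Step 1, phase $0$ starts at $k_0$ with $I_0=\emptyset$.

Suppose that phase $j$ ends at an index $k=k_{j+1}<k^\sharp$. Then $t_i^k\le A_j\theta$ for some $i\notin I_j$, and we put $I_{j+1}:=I_j\cup\{i\}$. By Lemma 4.2, $e_k\le2r_j\theta$. Lemma 4.1 then gives $\|\ell_i(w^k)\|\le C(r_j+A_j)\theta$. By Fact 2.2, $X_{I_{j+1}}$ has a point within $C(r_j+A_j)\theta$ of $w^k$. Hence

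$$
\operatorname{dist}(s^k,X_{I_{j+1}}+\Lambda)\le C_4(r_j+A_j)\theta
$$

for a constant $C_4$, and phase $j+1$ starts at the same index. Every step is separated with respect to $I=\mathcal I$, so there are at most $|\mathcal I|+1$ phases.

**Step 3: $k^\sharp=\infty$.** From now on, constants may depend on the $r_j$ and $A_j$. By Lemma 4.2, the steps in $[k_0,k^\sharp)$ consist of a bounded number of releases and a bounded number of runs. Here a run is a maximal interval of steps within one phase that contains no release. Both bounds are independent of $\gamma$.

Each of these steps has $\|\hat x^{k+1}-\hat x^k\|\le\lambda\|d^k\|\le C\theta$, and therefore $\varphi(\hat x^{k+1})\le\varphi(\hat x^k)+C\theta^q$. Use this estimate for the releases and for the last step of each run, and use Lemma 4.3 inside the runs. This gives

$$
\varphi(\hat x^k)\le\varphi(\hat x^{k_0})+C\theta^q\qquad\text{for all finite }k\in[k_0,k^\sharp]. \tag{4.9}
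$$

For small $\gamma$, the right-hand side is at most $\bar\varphi+1$. A finite $k^\sharp$ would thus have $\hat x^{k^\sharp}\in\mathcal B$, which is a contradiction.

**Step 4: the last phase.** The last phase is infinite and contains finitely many releases. This proves (ii). By Lemmas 4.1 and 4.2, all three sequences are bounded.

By Lemma 4.3, the tail of the iteration is (DRS) for $(\tilde f_1,\tilde f_2)$. Its merit function satisfies $V\ge\gamma\inf\varphi>-\infty$, so Proposition 2.4(i) gives $\sum_k\|d^k\|^2<\infty$.

If $(s^k,u^k)\to(s^\star,x^\star)$ along a subsequence, then $x^\star\in\operatorname{prox}_{\gamma f_1}(s^\star)\cap\operatorname{prox}_{\gamma f_2}(2x^\star-s^\star)$. Hence $(s^\star-x^\star)/\gamma\in\hat\partial f_1(x^\star)$ and $(x^\star-s^\star)/\gamma\in\hat\partial f_2(x^\star)$. This proves (i). Item (iv) follows from (4.9), the bound $\|u^k-\hat x^k\|\le C\theta$, and Hölder continuity.

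For (iii), we use [2, Thm. 2.9] in the following form. Let $V$ be continuous with the Kurdyka–Łojasiewicz property, and let $(s^k)$ be bounded. Suppose that for some $c,C>0$,

$$
V(s^{k+1})\le V(s^k)-c\|s^{k+1}-s^k\|^2,\qquad\operatorname{dist}\big(0,\partial V(s^{k+1})\big)\le C\|s^{k+1}-s^k\| ,
$$

where $\partial$ is the limiting subdifferential. Then $(s^k)$ has finite length.

Our $V$ is definable, so it has the Kurdyka–Łojasiewicz property [5]. The first inequality is Proposition 2.4(i). By Proposition 2.4(iv), $V$ is locally Lipschitz and its subgradients at $s$ have norm at most $C\|d(s)\|$. Since $d$ is Lipschitz, $\|d^{k+1}\|\le C\|s^{k+1}-s^k\|$ along the tail, which gives the second inequality. Thus $(s^k)$ has finite length and converges. The points $u^k$ and $v^k$ are eventually Lipschitz functions of $s^k$, so they converge too. ∎

## 5 Chambolle–Pock for cusp functions

**Assumption II.** In problem (P), $g,h\in\mathcal F_q$, and $\varphi$ is proper and level-bounded.

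**Stepsize rule.** Fix $\lambda\in(0,2)$ and $\kappa>0$ with $\kappa\|L\|\le1$, and set $\tau:=\kappa^2/\gamma$.

The rule allows every product $\gamma\tau$ in the classical range $\gamma\tau\|L\|^2\le1$, including the endpoint. Only the ratio $\gamma/\tau$ will be restricted. Put

$$
r^k:=\tfrac1\gamma(x^k-\bar x^k)-L^\top(y^k-\bar y^k).
$$

Then $r^k-L^\top\bar y^k\in\hat\partial g(\bar x^k)$ and $\bar y^k\in\hat\partial h(p^k)$. So $r^k$ and $L\bar x^k-p^k$ are the KKT residuals.

**Theorem 5.1 (convergence of CPA).** *Suppose that Assumption II and the stepsize rule hold, and let $R>0$. There are $\bar\gamma,C>0$ such that for every $\gamma\in(0,\bar\gamma)$, every sequence generated by (CPA) with $\|(x^0,y^0)\|\le R$ has the following properties.*

- *(i) All iterates are bounded, and $\sum_k\big(\|r^k\|^2+\|L\bar x^k-p^k\|^2\big)<\infty$. Every limit point of $(\bar x^k,\bar y^k)$ is a KKT pair.*
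- *(ii) The set of cusps of $g$ that vanish at $\bar x^k$ and the set of cusps of $h$ that vanish at $p^k$ are eventually constant.*
- *(iii) If $g^1$ and $h^1$ are definable, then $(x^k,y^k)$ and $(\bar x^k,\bar y^k)$ converge to the same KKT pair.*
- *(iv) If $\varphi(x^0)<\infty$, then every limit point $x^\star$ of $(\bar x^k)$ satisfies $\varphi(x^\star)\le\varphi(x^0)+C\gamma^{q/(2-q)}$.*

*Proof.* The functions $f_1,f_2$ of Lemma 2.1 belong to $\mathcal F_q$ and do not depend on $\gamma$. Their sum equals $\varphi(x)+\iota_{\{0\}}(x')$, so Assumption I holds. Also $\|s^0\|\le R(1+1/\kappa)$. Theorem 4.4 therefore applies.

We have $u^k=(\bar x^k,0)$ and $\bar y^k=\frac\kappa\gamma Mb^k$. Hence $(\bar x^k,\bar y^k)$ is bounded, and it converges in the definable case. Since $|1-\lambda|<1$, the last line of (CPA) passes both properties on to $(x^k,y^k)$, with the same limit.

The first block of $d^k$ is $\gamma r^k$, and $Md^k=\kappa(L\bar x^k-p^k)$. So the residuals are square-summable. Passing to the limit in

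$$
\bar x^k\in\operatorname{prox}_{\gamma g}\big(\bar x^k+\gamma(r^k-L^\top\bar y^k)\big),\qquad p^k\in\operatorname{prox}_{h/\tau}(p^k+\bar y^k/\tau)
$$

shows that limit points are KKT pairs. This proves (i) and (iii), and (ii) is Theorem 4.4(ii).

In (iv), $(x^0,0)\in D$ and $\|s^0-(x^0,0)\|\le\gamma R/\kappa\le\theta$ for small $\gamma$. Apply Theorem 4.4(iv) and Hölder continuity. ∎

Item (iv) is useful because cusps create many stationary points. It shows that a warm start is not lost, up to an error that vanishes with $\gamma$.

**Example 5.2 (sparse recovery and imaging).** In the following problems the smooth parts are quadratic or absent, so the whole sequence converges.

1. *$\ell_q$ basis pursuit.* Take $g=\|\cdot\|_q^q$ and $h=\iota_P$, where $P$ is a polyhedron that meets the range of $L$. The case $P=\{b\}$ is the first model in (1.1). Theorem 4.4 also covers (DRS) with $f_1=\|\cdot\|_q^q$ and $f_2=\iota_{\{x\mid Lx=b\}}$.

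2. *$\mathrm{TV}^q$ restoration.* Take $g=\frac12\|G\cdot-b\|^2$ and $h(z)=\sum_i\|z_i\|^q$, with $\ker G\cap\ker L=\{0\}$. This is the second model in (1.1), in isotropic or anisotropic form. Box constraints may be added, and the data term may be replaced by $\|Gx-b\|_1$ or $\|Gx-b\|_q^q$.

3. *Classical ADMM for the same quadratic model.* Apply ADMM with penalty $1/\gamma$ to the splitting $Lx=z$. The points $s^k=Lx^{k+1}+\gamma y^k$ follow (DRS) with $\lambda=1$, $f_1=h$ and $f_2(z)=\min\{g(x)\mid Lx=z\}$; see [22]. The function $f_2$ is a quadratic plus $\iota_{\operatorname{range}L}$, so Theorem 4.4 applies.

The next two examples use $\lambda=1$. They are instances of (CPA) with $L=\mathrm I$ and $\tau=1/\gamma$.

**Example 5.3 (failure at $q=0$).** Let $|t|_0:=1$ for $t\neq0$ and $|0|_0:=0$. On $\mathbb R^2$, take

$$
f_1(x)=\tfrac12|x_1|_0,\qquad f_2(x)=x_1-3x_2+\iota_E(x),\qquad E:=\{x\in[-1,1]^2\mid 2x_1\ge x_2\}.
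$$

For every integer $N\ge2$ and every $\gamma$ with $5N<\gamma^{-1/2}<5N+1$, (DRS) has an orbit of period $N$. So periodic orbits occur for arbitrarily small stepsizes.

To check this, note that $\operatorname{prox}_{\gamma f_1}$ sets the first coordinate to zero if its absolute value is below $\sqrt\gamma$, and keeps it if it is above. Also $\operatorname{prox}_{\gamma f_2}=\Pi_E(\cdot+\gamma(-1,3))$. Start from $s^0=\gamma(5N,5N-5)$. Since $5N\gamma<\sqrt\gamma$,

$$
u^0=\gamma(0,5N-5),\qquad v^0=\Pi_E\big(\gamma(-5N-1,5N-2)\big)=\gamma(N-1,2N-2).
$$

Hence $s^1=\gamma(6N-1,2N-2)$. For $1\le j\le N-1$, the point $s^j=\gamma(6N-j,2N-5+3j)$ has first coordinate above $\sqrt\gamma$, and $s^j+\gamma(-1,3)\in E$. Therefore $s^{j+1}=s^j+\gamma(-1,3)$, and $s^N=s^0$.

What is missing at $q=0$ is the margin on the right-hand side of (3.1). Without it, the linear term can restore all the energy that a jump consumes.

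**Example 5.4 (dependence on the geometry).** Let $\beta\in(0,\pi/2)$ and $\omega=(\cos\beta,\sin\beta)$. Take $f_1=\iota_{\mathbb R\times\{0\}}$ and $f_2=\iota_{\mathbb R\omega}-\frac\rho2\|\cdot\|^2$ with $\rho>0$. Assumption I holds. For $\gamma\rho<1$, (DRS) is the linear map

$$
\begin{bmatrix}\mu\cos^2\beta&-\mu\cos\beta\sin\beta\\ \mu\cos\beta\sin\beta&1-\mu\sin^2\beta\end{bmatrix},\qquad\mu=\frac1{1-\gamma\rho}.
$$

Its determinant is $\mu\cos^2\beta$, which exceeds one when $\gamma\rho>\sin^2\beta$. The map then has unbounded orbits. So $\bar\gamma$ cannot be chosen in terms of $\rho$, $\|L\|$ and $R$ alone.

## 6 Conclusion

For objectives built from polyhedral terms, smooth terms and $\ell_q$ cusps with $0<q<1$, the Chambolle–Pock algorithm and Douglas–Rachford splitting converge with constant parameters. They need no smooth term, no rank condition and no constraint qualification. The discontinuity of the proximal mapping affects only finitely many steps.

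The result has clear limits. The bound $\bar\gamma$ depends on Hoffman constants and on the size of the initial point, and the proof gives a value that can be exponentially small in the number of cusps. Limit points are shown to be stationary, not globally optimal. All cusps must have the same exponent. We leave open the case of mixed exponents, explicit stepsize bounds for discrete gradients, and whether $\ell_0$ penalties can produce cycles when no inequality constraint is present.

## A Auxiliary results

The first lemma is a form of the dual error bound of [25].

**Lemma A.1.** *Let $f_1^0,f_2^0$ be proper convex polyhedral functions. For $\mu>0$ and $w\in\operatorname{dom}f_1^0-\operatorname{dom}f_2^0$, let $Q_\mu(\zeta,w)$ be the proximal point of $\mu\big(f_1^0+f_2^0(\cdot-w)\big)$ at $\zeta$. There is $H_0$, independent of $\mu$, such that*

$$
\|Q_\mu(\zeta,w)-Q_\mu(\zeta',w')\|\le\|\zeta-\zeta'\|+H_0\|w-w'\|.
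$$

*Proof.* The map is nonexpansive in $\zeta$, so fix $\zeta$ and $\mu$. The domain of $(x,w)\mapsto f_1^0(x)+f_2^0(x-w)$ is a finite union of polyhedra on each of which this function is affine.

Let $x=Q_\mu(\zeta,w)$. Then $(x,w)$ lies in the relative interior of a face $F$ of one of these polyhedra. Write $\operatorname{aff}F=\{(x,w)\mid G_1x+G_2w=\beta\}$, and let $c$ be the slope in $x$ of the affine piece. Then $x$ is the projection of $\zeta-\mu c$ onto $\{x\mid G_1x=\beta-G_2w\}$. This projection is affine in $w$, with linear part $-G_1^\dagger G_2$. So $Q_\mu(\zeta,\cdot)$ is a selection of finitely many affine maps, whose linear parts do not depend on $\mu$ or $\zeta$.

The graph of $Q_\mu(\zeta,\cdot)$ is described by $\zeta-x\in\mu\big(\partial f_1^0(x)+\partial f_2^0(x-w)\big)$. It is closed, because the subdifferentials are outer semicontinuous and take finitely many polyhedral values. The selection is also locally bounded, hence continuous. A continuous selection of finitely many affine maps on a convex set is Lipschitz, with the largest of their constants. ∎

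**Lemma A.2 (no drift).** *Let $\mathcal U$ be a finite family of subspaces of $\mathbb R^n$. There is $C$ with the following property. Let $\varepsilon>0$, and let $\nu^0,\dots,\nu^T$ be points such that for each $k<T$ some $U_k\in\mathcal U$ satisfies*

$$
\nu^{k+1}-\nu^k\perp U_k,\qquad\operatorname{dist}(\nu^{k+1},U_k)\le\varepsilon .
$$

*Then $\|\nu^T\|^2\le\|\nu^0\|^2+C\varepsilon^2$.*

*Proof.* We may assume that $\mathcal U$ contains $\mathbb R^n$ and is closed under intersections. Choose $K\ge1$ such that

$$
\operatorname{dist}^2(\nu,U\cap U')\le K\big(\operatorname{dist}^2(\nu,U)+\operatorname{dist}^2(\nu,U')\big)
$$

for all $\nu$ and all $U,U'\in\mathcal U$. Put $c_U:=(4K)^{\operatorname{codim}U}\varepsilon^2$ and

$$
\Psi(\nu):=\max_{U\in\mathcal U}\big\{\|\Pi_U\nu\|^2+c_U\big\}=\|\nu\|^2+\max_{U\in\mathcal U}\big\{c_U-\operatorname{dist}^2(\nu,U)\big\}.
$$

Then $\|\nu\|^2\le\Psi(\nu)\le\|\nu\|^2+(4K)^n\varepsilon^2$. It suffices to show that $\Psi(\nu^{k+1})\le\Psi(\nu^k)$.

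Let $U$ attain the maximum at $\nu^{k+1}$. Comparison with $\mathbb R^n$ gives $\operatorname{dist}^2(\nu^{k+1},U)\le c_U$. If $U\not\subseteq U_k$, then $U':=U\cap U_k$ has larger codimension than $U$, and

$$
c_{U'}-\operatorname{dist}^2(\nu^{k+1},U')\ge4Kc_U-K(c_U+\varepsilon^2)>c_U .
$$

This contradicts the choice of $U$. Hence $U\subseteq U_k$, so $\Pi_U\nu^{k+1}=\Pi_U\nu^k$ and $\Psi(\nu^{k+1})\le\Psi(\nu^k)$. ∎

## B Omitted proofs

**Proof of Lemma 2.1.** Drop the index $k$. The first block of $s$ is $x-\gamma L^\top y$, so $u=(\bar x,0)\in\operatorname{prox}_{\gamma f_1}(s)$. Let $t:=2u-s$. Since $MM^\top=\mathrm I$ and $\gamma/\kappa=\kappa/\tau$,

$$
Mt=\kappa\big(y/\tau+L(2\bar x-x)\big).
$$

The function $f_2$ depends on its argument only through $M$, whose rows are orthonormal. Hence $v:=t+M^\top(\kappa p-Mt)$ belongs to $\operatorname{prox}_{\gamma f_2}(t)$, and $Mv=\kappa p$. The definition of $\bar y$ gives $b=t-v=\frac\gamma\kappa M^\top\bar y$. Therefore

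$$
d=(x-\bar x,0)-\tfrac\gamma\kappa M^\top(y-\bar y),
$$

and $s-\lambda d=(x^{k+1},0)-\frac\gamma\kappa M^\top y^{k+1}$. ∎

**Proof of Proposition 2.4.** Let $H:=2H_0+1$, with $H_0$ from Lemma A.1, and let $\varepsilon:=\gamma\rho$. We will choose $N\ge H$, then $K$, and then $\varepsilon_0\le1/(4N)$. In this proof, $c$ denotes absolute constants.

The functions $\gamma f_j$ are $\varepsilon$-weakly convex. So $u,v,a,b,d$ are $c$-Lipschitz functions of $s$, with $a\in\gamma\partial f_1(u)$ and $b\in\gamma\partial f_2(v)$. Define

$$
\mathcal L:=\gamma f_1(u)+\gamma f_2(v)-\langle a,d\rangle,\qquad\xi:=u+Nd,\qquad P:=\min_x\Big\{\gamma\varphi(x)+\tfrac1{2N}\|x-\xi\|^2\Big\},
$$

and

$$
V:=2P-\mathcal L+K\|d\|^2 .
$$

The minimization problem is strongly convex. Let $x_s$ be its solution. Definability of $V$ is clear from the formulas.

*An error bound.* From $\xi-u=N(a+b)$ and $v=u-d$ we get

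$$
u=Q_{N\gamma}\big(\xi-N\gamma(\nabla f_1^1(u)+\nabla f_2^1(v)),\,d\big),\qquad x_s=Q_{N\gamma}\big(\xi-N\gamma(\nabla f_1^1(x_s)+\nabla f_2^1(x_s)),\,0\big).
$$

Lemma A.1 gives $\|u-x_s\|\le N\varepsilon(2\|u-x_s\|+\|d\|)+H_0\|d\|$. Since $N\varepsilon\le\frac14$,

$$
\|u-x_s\|\le H\|d\| . \tag{B.1}
$$

*Items (ii) and (iii).* By weak convexity and (B.1),

$$
\gamma\varphi(x_s)\ge\mathcal L+\langle d,x_s-v\rangle-\tfrac\varepsilon2\big(\|x_s-u\|^2+\|x_s-v\|^2\big)\ge\mathcal L-cH\|d\|^2 .
$$

Since $P\ge\gamma\varphi(x_s)$, item (ii) holds when $K\ge cH$. Item (iii) follows by inserting $x$ in the definition of $P$.

*Increments.* Let $\Delta$ denote the change from $s$ to an arbitrary $s'$, and put $\Sigma:=\|d\|+\|\Delta s\|$. By weak convexity, and since $\Delta u=\Delta v+\Delta d$,

$$
\begin{aligned}
\Delta\mathcal L&\ge\langle a,\Delta u\rangle+\langle b,\Delta v\rangle-\Delta\langle a,d\rangle-c\varepsilon\|\Delta s\|^2\\
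&=\langle d,\Delta u-\Delta a\rangle-\langle d+\Delta a,\Delta d\rangle-c\varepsilon\|\Delta s\|^2 .
\end{aligned}
$$

Inserting $x_s$ in the definition of $P$ at $s'$ and using (B.1) gives

$$
\begin{aligned}
\Delta P&\le\big\langle d+\tfrac1N(u-x_s),\,\Delta u+N\Delta d\big\rangle+\tfrac1{2N}\|\Delta u+N\Delta d\|^2\\
&\le\langle d,\Delta u\rangle+c\tfrac HN\Sigma\|\Delta s\|+cN\Sigma\|\Delta d\| .
\end{aligned}
$$

Because $\Delta u+\Delta a=\Delta s$ and $\varepsilon\le H/N$, these two estimates combine to

$$
\Delta(2P-\mathcal L)\le\langle d,\Delta s\rangle+c\tfrac HN\Sigma\|\Delta s\|+cN\Sigma\|\Delta d\| . \tag{B.2}
$$

Item (iv) follows from (B.2), the same inequality with $s$ and $s'$ exchanged, and the Lipschitz continuity of $d$.

*Item (i).* Now let $\Delta s=-\lambda d$. Choose $N$ as a large multiple of $H/\lambda$. Then (B.2) and Young's inequality give

$$
\Delta(2P-\mathcal L)\le-\tfrac{3\lambda}4\|d\|^2+\tfrac{cN^2}\lambda\|\Delta d\|^2 .
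$$

By (2.1) and weak convexity, $-\lambda\langle\Delta d,d\rangle\ge\|\Delta d\|^2-c\varepsilon\lambda^2\|d\|^2$. Hence

$$
\Delta\big(\|d\|^2\big)=2\langle d,\Delta d\rangle+\|\Delta d\|^2\le-\tfrac{2-\lambda}\lambda\|\Delta d\|^2+c\varepsilon\|d\|^2 .
$$

Choose $K\ge\max\{cH,\,cN^2/(2-\lambda)\}$, and then choose $\varepsilon_0\le1/(4N)$ with $cK\varepsilon_0\le\lambda/4$. Adding $K$ times the last inequality to the bound on $\Delta(2P-\mathcal L)$ gives (i). ∎
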